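\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Vol}{\mathrm{Vol}}

\begin{document}

\title{Almost conformally flat hypersurfaces:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Onti and Vlachos showed that the $L^{n/2}$-norm of the Weyl tensor of a compact
hypersurface of $\R^{n+1}$ controls its Betti numbers in degrees $2,\dots,n-2$.
We derive their theorem, with an explicit constant, from one identity involving
four principal curvatures. The proof needs no flat bilinear forms, no limiting
argument and no case of the generalized Poincar\'e conjecture. The same identity
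gives the best constant in their pointwise inequality.
\end{abstract}

\section{Introduction}

The curvature of a compact Euclidean submanifold restricts its topology through
the critical points of its height functions. In conformal geometry, the relevant
part of the curvature is the Weyl tensor. For $n\geq4$ it vanishes exactly on the
conformally flat $n$-manifolds, and its $L^{n/2}$-norm depends only on the
conformal class of the metric.

Cartan \cite{Ca} found that a hypersurface of $\R^{n+1}$, $n\geq4$, is conformally
flat precisely when it has at each point a principal curvature of multiplicity at
least $n-1$. The topology of the compact examples was studied by Moore \cite{Mo}
and by do Carmo, Dajczer and Mercuri \cite{CDM}. Following work of Shiohama and Xu
\cite{SX} on almost constant curvature, Onti and Vlachos \cite{OV} bounded the
middle Betti numbers of any compact hypersurface in terms of its Weyl tensor.
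Related results for minimal hypersurfaces of dimension four are in \cite{DT}.

The difficult step in \cite{OV} is a pointwise inequality between the Weyl tensor
and the determinant of the shape operator \cite[Proposition 9]{OV}. Its proof
locates the zeros of the Weyl tensor by Moore's theory of flat bilinear forms, and
then rescales a minimizing sequence twice to show that it stays bounded. The
constant is left uncomputed. The later papers \cite{OV2,OPV} also use minimizing
sequences, and do not supersede this argument. The Weyl estimate in \cite{OV2} has
an additional extrinsic term, while the general lemma in \cite{OPV} does not apply
because the Weyl tensor vanishes for shape operators of rank one.

\medskip

This suggests the following

\begin{question}
Can the inequality be read off directly from the Gauss equation?
\end{question}

We show that four components of that equation are enough. As in \cite{OV},
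manifolds are connected, oriented and have no boundary, and the squared norm of a
tensor is the sum of the squares of all its components in an orthonormal basis.
The result below is \cite[Theorem 1]{OV}, with a value for the constant.

\begin{theorem}\label{main}
Let $n\geq4$ and $c(n)=8\,\Vol(\Sp^n)$. Suppose that the compact Riemannian
manifold $(M^n,g)$ can be conformally immersed in $\R^{n+1}$. Then, for every
field $\F$, its Weyl tensor and its Betti numbers satisfy
\begin{equation}\label{bound}
\int_{M^n}\Vert\W_g\Vert^{n/2}\,dM_g\geq c(n)\sum_{i=2}^{n-2}\beta_i(M^n;\F).
\end{equation}
If the integral is less than $c(n)$, then:
\begin{enumerate}
\item[(i)] $M^n$ is homotopy equivalent to a CW-complex whose cells all have
dimension $0$, $1$, $n-1$ or $n$;
\item[(ii)] $\pi_1(M^n)$ is free of rank $\beta_1(M^n;\Z)$;
\item[(iii)] $M^n$ is homeomorphic to $\Sp^n$ whenever $\pi_1(M^n)$ is finite.
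\end{enumerate}
\end{theorem}

Let $\lambda_1\leq\dots\leq\lambda_n$ be the principal curvatures of a
hypersurface and $\W$ the Weyl tensor of its induced metric. The whole algebraic
part of \cite{OV} is replaced by the two elementary inequalities
$$
16\,|\lambda_1\cdots\lambda_n|\leq
\big((\lambda_n-\lambda_1)(\lambda_{n-1}-\lambda_2)\big)^{n/2}
\leq\Vert\W\Vert^{n/2},
$$
valid wherever $\lambda_2\leq0\leq\lambda_{n-1}$. The second comes from a
combination of four sectional curvatures in which the Schouten tensor cancels.
This combination is classical. It appears in Kulkarni's criterion for conformal
flatness \cite{Ku}, and its vanishing is a known route to Cartan's theorem. Our
observation is that, taken on the two lowest and the two highest principal
curvatures, it dominates the determinant.

The integration over height functions is the method of Chern and Lashof \cite{CL}
and Kuiper \cite{Kui}, applied as in \cite{SX,OV}. For (iii), a standard argument
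with $0$-handles and $1$-handles takes the place of the generalized Poincar\'e
conjecture, including Freedman's theorem, which is invoked in \cite{OV}.

The next result is not needed for Theorem \ref{main}. It computes the constant
left undetermined in \cite[Remark 10]{OV}, so the direct approach loses nothing
even numerically.

\begin{theorem}\label{sharp}
At any point of a hypersurface of $\R^{n+1}$, $n\geq4$, where
$\lambda_2\leq0\leq\lambda_{n-1}$, one has
$$
\Vert\W\Vert^2\geq\varepsilon(n)\,|\lambda_1\cdots\lambda_n|^{4/n},\qquad
\varepsilon(n)=\frac{4(n-3)\,n^4}{(n-1)\big(4(n-2)^{n-2}\big)^{4/n}}.
$$
Equality holds when the principal curvatures are $-2,-2,n-2,\dots,n-2$.
Theorem \ref{main} remains true with $c(n)=\varepsilon(n)^{n/4}\Vol(\Sp^n)/2$.
\end{theorem}

\section{An algebraic auxiliary result}

Let $V$ be a real vector space of dimension $n\geq4$ with a positive definite
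inner product $\langle\cdot,\cdot\rangle$. Our convention for the Kulkarni-Nomizu
product of symmetric bilinear forms is
\begin{align*}
\phi\varowedge\psi(x,y,z,t)={}&\phi(x,z)\psi(y,t)+\phi(y,t)\psi(x,z)\\
&-\phi(x,t)\psi(y,z)-\phi(y,z)\psi(x,t).
\end{align*}
The form $L$ below is arbitrary, so the Schouten tensor will not have to be
computed.

\begin{proposition}\label{alg}
Let $\alpha$ and $L$ be symmetric bilinear forms on $V$, and set
$$
W=\tfrac12\,\alpha\varowedge\alpha-L\varowedge\langle\cdot,\cdot\rangle.
$$
If the eigenvalues $\lambda_1\leq\dots\leq\lambda_n$ of $\alpha$ satisfy
$\lambda_2\leq0\leq\lambda_{n-1}$, then
$$
\Vert W\Vert^{n/2}\geq16\,|\lambda_1\cdots\lambda_n|.
$$
\end{proposition}

\begin{proof}
Take a corresponding orthonormal eigenbasis $e_1,\dots,e_n$. For $i\neq j$ put
$$
w_{ij}=W(e_i,e_j,e_i,e_j)=\lambda_i\lambda_j-L(e_i,e_i)-L(e_j,e_j).
$$
For distinct $i,j,k,l$, the terms containing $L$ cancel in
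\begin{equation}\label{four}
w_{ij}+w_{kl}-w_{ik}-w_{jl}=(\lambda_l-\lambda_i)(\lambda_k-\lambda_j).
\end{equation}
The components of $W$ with indices $ijij$, $jiji$, $ijji$, $jiij$ equal
$\pm w_{ij}$, so
\begin{equation}\label{norm}
\Vert W\Vert^2\geq4\sum_{i<j}w_{ij}^2.
\end{equation}
Set $a=\lambda_n-\lambda_1$ and $b=\lambda_{n-1}-\lambda_2$, so that
$0\leq b\leq a$. Taking $(i,j,k,l)=(1,2,n-1,n)$ in \eqref{four} and applying the
Cauchy-Schwarz inequality gives
$$
(ab)^2\leq4\big(w_{12}^2+w_{n-1,n}^2+w_{1,n-1}^2+w_{2n}^2\big)\leq\Vert W\Vert^2.
$$

By the sign assumption, $a=|\lambda_1|+|\lambda_n|$ and
$b=|\lambda_2|+|\lambda_{n-1}|$. Hence $4|\lambda_1\lambda_n|\leq a^2$ and
$4|\lambda_2\lambda_{n-1}|\leq b^2$. The other $n-4$ eigenvalues lie between
$\lambda_2$ and $\lambda_{n-1}$, so their absolute values are at most
$b\leq\sqrt{ab}$. Multiplying these bounds, we get
\[
16\,|\lambda_1\cdots\lambda_n|\leq(ab)^{n/2}\leq\Vert W\Vert^{n/2}.\qedhere
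\]
\end{proof}

\section{The proofs}

We use three textbook facts about a Morse function $h$ on a compact manifold
$M^n$. Let $\mu_i$ be the number of its critical points of index $i$.
\begin{enumerate}
\item[(M1)] $M^n$ is homotopy equivalent to a CW-complex with $\mu_i$ cells of
dimension $i$, and $\mu_i\geq\beta_i(M^n;\F)$ for every field $\F$
\cite[Theorems 3.5 and 5.2]{Mi1}.
\item[(M2)] When $t$ crosses a critical value, the set $\{h\leq t\}$ gains one
$i$-handle $D^i\times D^{n-i}$ for each critical point of index $i$ on that level.
Up to homotopy, each such handle is an $i$-cell \cite[Chapter VII]{Ko}.
\item[(M3)] There is a Morse function with the same critical points and indices
as $h$ whose value at each critical point equals the index
\cite[Theorem 4.8]{Mi2}.
\end{enumerate}
The last two are needed only for part (iii).

\begin{proof}[Proof of Theorem \ref{main}]
Let $f\colon M^n\to\R^{n+1}$ be a conformal immersion. The integral in
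\eqref{bound} is conformally invariant, so we may assume that $g$ is the induced
metric. Let $\nu\colon M^n\to\Sp^n$ be the Gauss map, $A=-d\nu$ the shape
operator, with eigenvalues $\lambda_1\leq\dots\leq\lambda_n$, and
$\alpha=g(A\,\cdot,\cdot)$. By the Gauss equation and the definition of the Weyl
tensor,
$$
\W_g=\tfrac12\,\alpha\varowedge\alpha-L\varowedge g,
$$
where $L$ is the Schouten tensor. Proposition \ref{alg} therefore gives
\begin{equation}\label{point}
16\,|\det A|\leq\Vert\W_g\Vert^{n/2}
\quad\text{on the open set }\ \Omega=\{\lambda_2<0<\lambda_{n-1}\}.
\end{equation}

For $u\in\Sp^n$, the height function $h_u=\langle f,u\rangle$ is critical exactly
where $\nu=\pm u$, and its Hessian there is $\pm\alpha$. By Sard's theorem, for
almost every $u$ both $u$ and $-u$ are regular values of $\nu$, and then $h_u$ is
a Morse function. Its critical points of index $2,\dots,n-2$ are exactly those
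lying in $\Omega$, so their number is
$$
m(u)=\#\big(\Omega\cap\nu^{-1}(u)\big)+\#\big(\Omega\cap\nu^{-1}(-u)\big).
$$
Since $\nu$ has Jacobian $|\det A|$, the area formula and \eqref{point} yield
$$
\int_{\Sp^n}m(u)\,du=2\int_\Omega|\det A|\,dM_g
\leq\frac18\int_{M^n}\Vert\W_g\Vert^{n/2}\,dM_g.
$$
The function $m$ is at most its mean on a set of positive measure. Hence we can
fix $u$ such that $h_u$ is a Morse function and
$$
c(n)\,m(u)\leq\int_{M^n}\Vert\W_g\Vert^{n/2}\,dM_g.
$$
Inequality \eqref{bound} now follows from (M1).

If the integral is less than $c(n)$, then $m(u)=0$, and (M1) gives (i). The
complex has no $2$-cells, so $\pi_1(M^n)$ is the fundamental group of a finite
connected graph and is therefore free. Abelianizing shows that its rank is
$\beta_1(M^n;\Z)$. This proves (ii).

Suppose in addition that $\pi_1(M^n)$ is finite. Being free, it is trivial. Apply
(M3) to $h_u$ to obtain a function $h$, and let $H=\{h\leq3/2\}$. By (M2), $H$
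consists of disjoint $n$-discs joined by $1$-handles, and $M^n$ is obtained from
$H$ by attaching handles of index at least $n-1\geq3$. These change neither the
number of components nor the fundamental group, so $H$ is connected and simply
connected. The graph whose vertices are the discs and whose edges are the
$1$-handles is homotopy equivalent to $H$, and is thus a tree. When the
$1$-handles are attached one at a time, each therefore joins two different discs
into a single disc. So $H$ is a disc. The same argument for $-h$ shows that
$\{h\geq3/2\}$ is a disc. Thus $M^n$ consists of two discs glued along their
boundaries, and extending the gluing map radially gives a homeomorphism with
$\Sp^n$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We keep the notation of Proposition \ref{alg}, with $W=\W$, and average
\eqref{four} instead of using it once. We may assume that
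$D=|\lambda_1\cdots\lambda_n|\neq0$. Then there are $p\geq2$ negative and
$q=n-p\geq2$ positive principal curvatures. Let $x$, $y$, $z$ be the means of the
$w_{ij}$ over the ranges $i<j\leq p$, \ $p<i<j$ and $i\leq p<j$, respectively.

For $i\leq p<l$, the weighted inequality of arithmetic and geometric means gives
$$
\lambda_l-\lambda_i\geq n\,(|\lambda_i|/p)^{p/n}(\lambda_l/q)^{q/n}.
$$
Average \eqref{four} over all distinct indices with $i,j\leq p<k,l$, and bound the
arithmetic mean of the right-hand sides from below by their geometric mean. This
gives
\begin{equation}\label{lower}
x+y-2z\geq n^2\Big(\frac{D}{p^pq^q}\Big)^{2/n}.
\end{equation}
By \eqref{norm} and two applications of the Cauchy-Schwarz inequality,
\begin{equation}\label{upper}
\begin{split}
\Vert\W\Vert^2&\geq2p(p-1)x^2+2q(q-1)y^2+4pq\,z^2\\
&\geq\frac{2p(p-1)q(q-1)}{(n-1)(n-2)}\,(x+y-2z)^2,
\end{split}
\end{equation}
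where we used
$$
\frac1{2p(p-1)}+\frac1{2q(q-1)}+\frac1{pq}=\frac{(n-1)(n-2)}{2p(p-1)q(q-1)}.
$$
Hence $\Vert\W\Vert^2\geq F(p)D^{4/n}$, with
$$
F(p)=\frac{2n^4\,p(p-1)q(q-1)}{(n-1)(n-2)(p^pq^q)^{4/n}}.
$$
On the real interval $[2,n-2]$, the function $\log F$ is a sum of concave
functions and is invariant under $p\mapsto n-p$. So
$F(p)\geq F(2)=\varepsilon(n)$, which proves the inequality.

Now let the principal curvatures be $-p$, repeated $p$ times, and $q$, repeated
$q$ times. Both sides of \eqref{lower} equal $n^2$. The Ricci tensor is diagonal,
with entries $\lambda_i(\operatorname{trace}A-\lambda_i)$. Thus $L$ is diagonal
too, and $L(e_i,e_i)$ is constant on each of the two groups of indices. It
follows that $\W$ has no nonzero components other than those counted in
\eqref{norm}, and that $w_{ij}$ is constant on each of the three ranges. So the
first inequality in \eqref{upper} is an equality. Since $\W$ is trace-free,
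$$
(p-1)x+qz=0=(q-1)y+pz.
$$
Hence $p(p-1)x=q(q-1)y=-pqz$, which is the condition for equality in the second.
Taking $p=2$ gives the stated equality case.

Finally, \eqref{point} now holds with $\varepsilon(n)^{n/4}$ in place of $16$, and
the proof of Theorem \ref{main} gives the last assertion.
\end{proof}

\end{document}
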